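\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\def\Re{\operatorname{Re}}

\title{Exhausting the symmetrized bidisc by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pflug and Zwonek that the symmetrized bidisc is an increasing union of strongly linearly convex domains. Once a square root in the defining function is replaced by its tangent plane, the function becomes a difference of two squared moduli plus a positive constant, and the required inequality can be read off.
\end{abstract}

\maketitle

In this note we reprove the main result of Pflug and Zwonek \cite{PZ}, which provides an explicit exhaustion of the symmetrized bidisc by strongly linearly convex domains. We treat the same domains for the same range of the parameter; only the proof is new. It rests on the convexity of $\sqrt{|w|^2+\epsilon}$ and on a one-line identity.

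We begin with the definition. Let $D\subset\mathbb C^n$ be a bounded domain with a $C^2$ defining function $r$. Given $z_0\in\partial D$ and a complex tangent vector $Z\neq0$ at $z_0$, put $\rho(\lambda):=r(z_0+\lambda Z)$. The domain is \textit{strongly linearly convex} if $\rho_{\lambda\bar\lambda}(0)>|\rho_{\lambda\lambda}(0)|$ for all such $z_0$ and $Z$. The choice of $r$ plays no role (see \cite{APS} for background). Since $\rho(0)=\rho_\lambda(0)=0$, we have
$$
\rho(\lambda)=\rho_{\lambda\bar\lambda}(0)|\lambda|^2+\Re\big(\rho_{\lambda\lambda}(0)\lambda^2\big)+o(|\lambda|^2),
$$
so the inequality in the definition is equivalent to
\begin{equation}\label{growth}
\rho(\lambda)\geq C|\lambda|^2\quad\text{for some $C>0$ and all small $\lambda\in\mathbb C$.}
\end{equation}

The domains considered in \cite{PZ} are
$$
D_\epsilon:=\{(s,p)\in\mathbb C^2:\sqrt{|s-\bar sp|^2+\epsilon}+|p|^2<1\},\quad\epsilon\in[0,1).
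$$
By \cite{AY}, $D_0$ coincides with the symmetrized bidisc $\mathbb G_2:=\{(z_1+z_2,z_1z_2):z_1,z_2\in\mathbb D\}$, where $\mathbb D$ is the unit disc.

\begin{theorem}[Pflug--Zwonek]\label{main}
For every $\epsilon\in(0,1)$ the set $D_\epsilon$ is a strongly linearly convex domain with real analytic boundary. As $\epsilon$ decreases to $0$, these domains form an increasing exhaustion of $\mathbb G_2$.
\end{theorem}

Edigarian \cite{Edi1} proved that $\mathbb G_2$ has no exhaustion by domains biholomorphic to convex ones. If $D_\epsilon$ had one for arbitrarily small $\epsilon$, a diagonal choice would produce one for $\mathbb G_2$. Thus we also recover the following result of \cite{PZ}.

\begin{corollary}
If $\epsilon>0$ is sufficiently small, then the strongly linearly convex domain $D_\epsilon$ has no exhaustion by domains biholomorphic to convex ones. In particular, it is not biholomorphic to a convex domain.
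\end{corollary}

\noindent{\bf Remark.} The proof in \cite{PZ} starts from a polynomial defining function. The tangent vector and then the variable $s$ are eliminated, and the resulting inequality in $p$ and $\epsilon$ is verified by a long calculation. Recently Edigarian \cite{Edi3} constructed a strongly linearly convex exhaustion of the hexablock, whose linear sections give an exhaustion of $\mathbb G_2$ by a different family of domains. He moves a point to a normal form by projective automorphisms, shows how the defining function transforms, and computes both Hessians at the normalized point. The argument below needs no elimination, automorphisms or normal form, and the only Hessian computed is that of $\sqrt{|w|^2+\epsilon}$. From \cite{PZ} we keep the restriction to a tangent line and the real change of variables at the start of the proof.

\medskip

The identity we need holds for all $a,s,p\in\mathbb C$:
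\begin{equation}\label{square}
|p|^2-1+2\Re\big(\bar a(s-\bar sp)\big)=|p-as|^2-|1-\bar as|^2.
\end{equation}
To check it, expand the right side; the two terms $|as|^2$ cancel. For $|a|=1/2$ this is the calculation that links the above description of $\mathbb G_2$ with the functions $(2\omega p-s)/(2-\omega s)$, $|\omega|=1$, of Agler and Young \cite{AY}. We shall use it with $|a|<1/2$.

For a fixed $\epsilon\in(0,1)$ we work with
$$
f(w):=\sqrt{|w|^2+\epsilon},\qquad r(s,p):=f(s-\bar sp)+|p|^2-1.
$$
The function $f$ has a positive definite real Hessian, because
$$
\frac{d^2}{dt^2}\Big|_{t=0}f(w+th)=\frac{f(w)^2|h|^2-(\Re(\bar wh))^2}{f(w)^3}\geq\frac{\epsilon|h|^2}{f(w)^3},\quad w,h\in\mathbb C.
$$

\begin{proof}[Proof of Theorem \ref{main}]
The set $\{r\leq0\}$ lies in $\mathbb C\times\mathbb D$. There $(w,p)=(s-\bar sp,p)$ is a real change of variables, with inverse given by $s=(w+\bar wp)/(1-|p|^2)$. It turns $r$ into the convex function $f(w)+|p|^2-1$. This function has compact sublevel sets, and it is negative at its only critical point, the origin. Hence $D_\epsilon$ is a bounded domain and $r$ is a real analytic defining function for it. It is clear from the definition that $\overline{D_\epsilon}\subset D_{\epsilon'}$ for $\epsilon'<\epsilon$ and that $\bigcup_{\epsilon>0}D_\epsilon=D_0$. It remains to prove \eqref{growth}.

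Fix $(s_0,p_0)\in\partial D_\epsilon$ and put $w_0:=s_0-\bar s_0p_0$. Write $f$ as its tangent plane at $w_0$ plus a remainder:
$$
f(w)=2\Re(\bar aw)+c+R(w),\qquad a:=\frac{w_0}{2f(w_0)},\quad c:=\frac{\epsilon}{f(w_0)}>0.
$$
Then $R$ and $dR$ vanish at $w_0$, and $R(w)\geq\delta|w-w_0|^2$ near $w_0$ for some $\delta>0$. By \eqref{square},
\begin{equation}\label{split}
r(s,p)=|p-as|^2-|1-\bar as|^2+c+R(s-\bar sp).
\end{equation}

Let $(X,Y)\neq0$ be a complex tangent vector at $(s_0,p_0)$. On the line $(s,p)=(s_0+\lambda X,p_0+\lambda Y)$ write
$$
p-as=A_0+\lambda A_1,\qquad 1-\bar as=B_0+\lambda B_1,\qquad s-\bar sp=w(\lambda),
$$
so that $A_1=Y-aX$ and $B_1=-\bar aX$. In view of \eqref{split}, the conditions $\rho(0)=0$ and $\rho_\lambda(0)=0$ read
$$
|B_0|^2=|A_0|^2+c,\qquad \bar B_0B_1=\bar A_0A_1.
$$
Thus $|A_0|<|B_0|$, and so either $|B_1|<|A_1|$ or $A_1=B_1=0$. Moreover, \eqref{split} reduces to
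$$
\rho(\lambda)=\big(|A_1|^2-|B_1|^2\big)|\lambda|^2+R(w(\lambda)).
$$

If $|B_1|<|A_1|$, then \eqref{growth} holds because $R\geq0$ near $w_0$. If $A_1=B_1=0$, then $Y=aX=0$, so $X\neq0$, and for small $\lambda$
$$
\rho(\lambda)=R(w(\lambda))\geq\delta\big|\lambda X-\overline{\lambda X}p_0\big|^2\geq\delta(1-|p_0|)^2|X|^2|\lambda|^2.
$$
As $|p_0|<1$, this is \eqref{growth} again.
\end{proof}

\noindent{\bf Remark.} The proof has a geometric meaning. Since $f$ is the maximum of its tangent planes, \eqref{square} gives
$$
D_\epsilon=\bigcap_{|a|<1/2}\big\{(s,p):|p-as|^2+c_a<|1-\bar as|^2\big\},\quad c_a:=\sqrt{\epsilon(1-4|a|^2)}.
$$
For $a\neq0$ the set in braces is the preimage in $\mathbb C^2$ of the unit ball under the projective map $(s,p)\mapsto(p-as,\sqrt{c_a})/(1-\bar as)$. So at each boundary point with $s_0\neq0$ the domain $D_\epsilon$ is touched by a projective image of the ball that contains it, and $D_\epsilon$ inherits strong linear convexity from that ball. The projective invariance behind this picture is well known (see \cite{APS}) and is also exploited in \cite{Edi3}. The second case in the proof corresponds to $a=0$, where the ball degenerates to a cylinder.

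\medskip

\noindent{\bf Remark.} The paper \cite{PZ} ends by recalling the question whether every bounded $\mathbb C$-convex domain (one whose non-empty sections by complex lines are connected and simply connected) has a strongly linearly convex exhaustion. As far as we know, this is still open. Positive answers were given by Jacquet \cite{Jac} for $C^2$ boundaries, by Edigarian \cite{Edi2} for $C^{1,\alpha}$ boundaries with $\alpha>1/2$, and by Gupta \cite{Gup} for $C^1$ boundaries whose unit normal has modulus of continuity $o(\sqrt t)$. None of these results applies to $\mathbb G_2$, whose boundary is not of class $C^1$.

\end{document}
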